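\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Mean curvature flow with contact angle]{Nonparametric mean curvature flow with contact angle: a sharp convergence criterion and a convex counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean curvature flow of graphs with prescribed contact angle over an arbitrary smooth bounded domain in a Riemannian manifold. We give a necessary and sufficient condition for convergence to a translating solution. It holds on every domain if the cosine of the angle is small in $L^1$. Whether or not it holds, $u(x,t)/t$ converges almost everywhere, and the limit is given by a convex variational problem.

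We also show that the theorem of Altschuler and Wu is false in higher dimensions. For every $n\ge3$ and every constant angle other than $\pi/2$, there is a smooth uniformly convex domain in $\R^n$ over which no translating solution exists and the gradient of every solution grows at least linearly in time.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines when a graph that moves by mean curvature in a cylinder, with prescribed contact angle, converges to a translating solution.

Let $M$ be a Riemannian manifold of dimension $n\geq2$. Let $\Om\subset M$ be a smooth, connected, relatively compact domain with nonempty boundary and interior unit normal $\gamma$. Fix $\phi\in C^\infty(\bar\Om)$ with $|\phi|\le\phi_0<1$. Write $\omega=\sqrt{1+|Du|^2}$ and $Qu=\omega\dv(Du/\omega)$. The flow is
\begin{equation}\label{flow}
u_t=Qu\ \text{ in }\Om\times(0,\infty),\qquad u_\gamma=\phi\,\omega\ \text{ on }\pd\Om,\qquad u(\cdot,0)=u_0,
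\end{equation}
where $u_0$ is smooth and satisfies the boundary condition. A \emph{translating solution} has the form $w(x)+ct$, where $c\in\R$ and $w\in C^\infty(\bar\Om)$ solve
\begin{equation}\label{trans}
Qw=c\ \text{ in }\Om,\qquad w_\gamma=\phi\sqrt{1+|Dw|^2}\ \text{ on }\pd\Om .
\end{equation}

Problem \eqref{flow} has a solution for all time, by Guan \cite{Guan} in $\R^n$ and by Zhou \cite{Zhou} in general. For $\phi\equiv0$ the solution tends to a constant \cite{Hui,Zhou}. Altschuler and Wu \cite{AW} proved convergence to a translating solution over strictly convex planar domains with slowly varying angle, in particular for every constant angle. Zhou \cite[Theorem 1.4]{Zhou} extended this to surfaces of nonnegative curvature, assuming $k\ge|\phi'|/\sqrt{1-\phi^2}+\delta_0$ with $\delta_0>0$. Here $k$ is the curvature of $\pd\Om$ and $\phi'$ is the derivative in arclength.

In higher dimensions, Gao, Ma, Wang and Weng \cite{GMWW} obtained convergence for strictly convex $\Om\subset\R^n$ and $\phi$ small in $C^2$. Forced and anisotropic versions are in \cite{GLX,CY}. Casteras, Heinonen, Holopainen and de Lira \cite{CHHL} extended \cite{GMWW} to manifolds, under a bound on the Ricci curvature in terms of the convexity of $\Om$. They also proved that the flow converges whenever \eqref{trans} is solvable.

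These results leave three questions. When is \eqref{trans} solvable? What does the flow do when it is not? Is it always solvable for a strictly convex domain in $\R^n$ and a constant angle? Our goal is to answer the first and the third, and to answer the second to leading order in time.

We need two notions. Let $BV_+$ be the cone of nonnegative functions in $BV(\Om)$. For $c\ge0$ and $v\in BV_+$ set
\[
F_c(v)=\int_\Om\sqrt{c^2v^2+|Dv|^2}+\int_{\pd\Om}\phi\,v ,\qquad
c_*=\inf\{c\ge0: F_c\ge0\text{ on }BV_+\}.
\]
The singular part of $Dv$ contributes its total variation to the first integral. For a set $E$ of finite perimeter $P(E)$ in $\Om$, put $J(E)=F_0(\chi_E)=P(E)+\int_{\pd\Om}\phi\chi_E$. We call $E$ a \emph{wall} if
\begin{itemize}
\item $0<|E|<|\Om|$;
\item $E$ is stationary for $J$ under the flows of smooth vector fields tangent to $\pd\Om$;
\item for some $\Lambda$ we have $J(E)\le J(E')+\Lambda|E\triangle E'|$ for all $E'$.
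\end{itemize}
Thus a wall is bounded, in a weak sense, by a minimal hypersurface that meets $\pd\Om$ at the prescribed angle.

Our first result is the criterion. Its sign normalization costs nothing, since $(u,\phi)$ can be replaced by $(-u,-\phi)$.

\begin{theorem}\label{T1}
Suppose $\int_{\pd\Om}\phi\le0$. The following are equivalent.
\begin{itemize}
\item[(a)] $F_{c_*}(v)>0$ for every $v\in BV_+$ with $0<|\{v>0\}|<|\Om|$.
\item[(b)] Problem \eqref{trans} has a solution $(w,c)$.
\item[(c)] Some solution of \eqref{flow} satisfies $\sup_t\osc u(\cdot,t)<\infty$.
\item[(d)] There is a solution $(w,c)$ of \eqref{trans} such that, for every solution $u$ of \eqref{flow}, $|Du|$ is bounded uniformly in time and $u-w-ct$ converges uniformly to a constant.
\end{itemize}
If they hold, then $c=c_*$. If they fail, then there is a wall $E$ such that $J(E)<J(E')$ whenever $E'\subset E$ and $0<|E'|<|E|$.
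\end{theorem}

Two consequences follow. The first removes the convexity, the curvature bound and the smallness of the derivatives of $\phi$ from the convergence theorems of \cite{GMWW,CHHL}.

\begin{theorem}\label{T2}
For every $\Om$ and every $\phi_0<1$ there is $\ve_0>0$ such that conclusion \textup{(d)} holds whenever $|\phi|\le\phi_0$ and $\int_{\pd\Om}|\phi|\le\ve_0$.
\end{theorem}

The second contains Zhou's theorem and allows $\delta_0=0$.

\begin{theorem}\label{T3}
Let $n=2$. If the Gauss curvature is nonnegative in $\Om$ and $k\ge|\phi'|/\sqrt{1-\phi^2}$ on $\pd\Om$, then conclusion \textup{(d)} holds.
\end{theorem}

The next result has no hypothesis on $\Om$ or $\phi$. For $s>0$ let $v_s^+$ be the unique minimizer of $F_s(v)+\frac12\int_\Om v^2$ in $BV_+\cap L^2$. Let $v_s^-$ be the minimizer obtained with $-\phi$ in place of $\phi$. With $\sup\emptyset=0$, define
\[
S(x)=\sup\{s\in\mathbb Q_{>0}:v_s^+(x)>0\}-\sup\{s\in\mathbb Q_{>0}:v_s^-(x)>0\}.
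\]

\begin{theorem}\label{T4}
Every solution of \eqref{flow} satisfies $u(x,t)/t\to S(x)$ for almost every $x$, and
\[
\frac{\max u(\cdot,t)}t\to\operatorname{ess\,sup}S,\qquad \frac{\min u(\cdot,t)}t\to\operatorname{ess\,inf}S .
\]
Moreover $\max\{\operatorname{ess\,sup}S,0\}=c_*$. For each $s\in\R$ the set $\{S>s\}$ is null, has full measure, or is a wall.
\end{theorem}

We do not determine the lower order terms when (a) fails. Our last result shows that (a) can fail under exactly the hypotheses that suffice in the plane.

\begin{theorem}\label{T5}
Let $n\ge3$ and let $\phi$ be a constant with $0<|\phi|<1$. There is a smooth bounded uniformly convex domain $\Om\subset\R^n$ on which $S$ is not constant. On this domain \eqref{trans} has no solution, and every solution of \eqref{flow} satisfies
\[
\liminf_{t\to\infty}\ t^{-1}\max_{\bar\Om}|Du(\cdot,t)|>0 .
\]
\end{theorem}

The range is optimal: $n=2$ is excluded by \cite{AW}, and $\phi=0$ by \cite{Hui}.

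Several of our tools come from elsewhere. The substitution $v=e^{cw}$, the convex functional it produces and the variational definition of the top speed were used by Cesaroni and Novaga \cite{CN} for the flow with periodic forcing. Gao and Kim \cite{GK} studied the largest and smallest speeds in that setting. Condition (a), and the passage to limits that take the value $-\infty$, are modelled on Giusti's theory of the prescribed mean curvature equation \cite{Gi76,Gi80}. The gradient estimate uses the method of Korevaar \cite{Ko} and Guan \cite{Guan}, as adapted in \cite{Zhou,CHHL}.

The example in Theorem \ref{T5} starts from the wedge obstruction of Concus and Finn \cite{CF}. A rounded wedge forces the graph to move very fast near its edge. When $n\ge3$, a saddle-shaped hypersurface shields the rest of the domain from this motion.

Section \ref{S2} collects facts about graphs and about $F_c$. Section \ref{S3} contains the estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T4} in Section \ref{S5}, Theorem \ref{T3} in Section \ref{S6} and Theorem \ref{T5} in Section \ref{S7}.

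\section{The geometry of graphs}\label{S2}

For a function $w$ write $\omega=\sqrt{1+|Dw|^2}$, $T_w=Dw/\omega$ and $H_w=\dv T_w=Qw/\omega$. Let $\A$ be the set of $w\in C^\infty(\bar\Om)$ with $\la T_w,\gamma\ra=\phi$ on $\pd\Om$. Fix a smooth $d\ge0$ with $|Dd|\le1$ that equals the distance to $\pd\Om$ near $\pd\Om$. Put $X=\phi\,Dd$ and $C_\Om=\max|\dv Dd|$. Integrals with no indicated domain are over $\Om$. For standard facts on $BV$ we refer to \cite{AFP}.

We use two known results on the flow.
\begin{itemize}
\item[(K1)] \cite[Theorem 3.1, Corollary 4.2]{Zhou} Problem \eqref{flow} has a solution for all time. It is smooth for $t>0$, and $|u_t|$ is bounded uniformly in time.
\item[(K2)] \cite[Theorem 1.1]{CHHL} If \eqref{trans} has a solution $(w,c)$, then conclusion (d) of Theorem \ref{T1} holds for this solution.
\end{itemize}
Only large times matter, so we shift time and assume that $u$ is smooth on $\bar\Om\times[0,\infty)$.

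\begin{lem}\label{touch}
If $w_1,w_2\in\A$ and $w_1-w_2$ attains its maximum at $x_0\in\bar\Om$, then $Qw_1(x_0)\le Qw_2(x_0)$.
\end{lem}

\begin{proof}
We have $Dw_1=Dw_2$ at $x_0$. Indeed, if $x_0\in\pd\Om$ the tangential derivatives agree, and $\la T_w,\gamma\ra$ is strictly increasing in $w_\gamma$. So the Hessian of $w_1-w_2$ at $x_0$ is nonpositive on a half-space of directions, and hence on all directions.
\end{proof}

In particular the comparison principle holds for \eqref{flow}.

\begin{lem}\label{basic}
Let $c\ge0$ and $v\in BV_+$.
\begin{itemize}
\item[(i)] $F_c(v)\ge(1-\phi_0)\int|Dv|-C_\Om\int v$, and $c_*\le C_\Om/\sqrt{1-\phi_0^2}$.
\item[(ii)] $F_c$ is convex and lower semicontinuous under $L^1$ convergence.
\item[(iii)] If $f\geq0$ is smooth, then $F_c(v\vee f)+F_c(v\wedge f)=F_c(v)+F_c(f)$.
\end{itemize}
\end{lem}

\begin{proof}
The divergence theorem for $v\,Dd$ gives
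\begin{equation}\label{trace}
\int_{\pd\Om}v\le\int|Dv|+C_\Om\int v .
\end{equation}
Together with $\sqrt{c^2v^2+|Dv|^2}\ge\phi_0|Dv|+\sqrt{1-\phi_0^2}\,cv$, this proves (i). Next,
\[
F_c(v)=\int\Big(\sqrt{c^2v^2+|Dv|^2}-\la X,Dv\ra\Big)-\int v\dv X .
\]
The first integrand is nonnegative, continuous in $x$, and convex and one-homogeneous in $(v,Dv)$. So (ii) follows from (i) and Reshetnyak's theorem.

In (iii), the absolutely continuous parts add up by locality of the approximate gradient, and the boundary terms add up by linearity. The singular parts add up because $|D(v-f)^+|+|D(v-f)^-|=|D(v-f)|$ as measures, by the coarea formula.
\end{proof}

Every $w\in\A$ gives a lower bound for $F_c$.

\begin{lem}\label{calib}
Let $w\in\A$, $c\ge0$ and $v\in BV_+$. Then
\begin{equation}\label{cal}
F_c(v)\ge\int v\,\frac{c-Qw}{\omega},
\end{equation}
with equality if and only if $v$ is a constant multiple of $e^{cw}$. Moreover
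\begin{equation}\label{cal0}
F_0(v)+\int vH_w=\int\big(|Dv|-\la T_w,Dv\ra\big).
\end{equation}
If $v=\min\{(w-a)^+,b-a\}$ with $a<b$, then the right side of \eqref{cal0} is at most $|\{a<w<b\}|$.
\end{lem}

\begin{proof}
The boundary condition gives $\int_{\pd\Om}\phi v=-\int\la T_w,Dv\ra-\int vH_w$. This proves \eqref{cal0}. It also shows that the difference of the two sides of \eqref{cal} is
\[
\int\Big(\sqrt{c^2v^2+|Dv|^2}-\la T_w,Dv\ra-\frac{cv}\omega\Big).
\]
This is nonnegative because $(1/\omega,T_w)$ is a unit vector. Since $|T_w|<1$, it vanishes exactly when $Dv$ has no singular part and equals $cv\,Dw$. That means that $ve^{-cw}$ is constant. The last claim follows from $|Dw|-|Dw|^2/\omega\le1$.
\end{proof}

\section{Estimates}\label{S3}

We begin with a standard truncation argument. It shows that a graph of bounded mean curvature has no thin spikes.

\begin{lem}\label{dens}
If $w\in\A$ and $|Qw|\le\Lambda$, then the sets $\{w\ge\max w-1\}$ and $\{w\le\min w+1\}$ have measure at least $\delta=\delta(\Om,\phi_0,\Lambda)>0$.
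\end{lem}

\begin{proof}
By symmetry it suffices to treat the first set. For $\max w-1\le l<\max w$ let $v=(w-l)^+$, $\mu(l)=|\{w>l\}|$ and $I(l)=\int v$. Since $v\le1$, Lemmas \ref{calib} and \ref{basic}(i) give $\int|Dv|+\int v\le C\mu$. By the Sobolev and H\"older inequalities, $I\le C\mu^{1+1/n}$. As $I'=-\mu$ almost everywhere and $I>0$, we get $-(I^{1/(n+1)})'\ge1/C$. Integration gives $\mu(\max w-1)\ge I(\max w-1)\ge\delta$.
\end{proof}

\begin{lem}\label{grad}
Let $w\in\A$ solve $Qw=g(w)$, where $g$ is smooth, $g'\ge0$ and $|g(w)|\le\Lambda$. Then $\omega\le Ce^{K\osc w}$, where $C$ and $K$ depend only on $\Om$, $\phi_0$, $\|\phi\|_{C^2}$ and $\Lambda$.
\end{lem}

\begin{proof}
Let $T=T_w$, $p=\la X,T\ra$ and $h=1+Nd-p\ge1-\phi_0$. It suffices to choose $N$ and $K$ so that $\omega\le K$ at a maximum point $x_0$ of $e^{Kw}h\omega$.

Suppose $x_0\in\pd\Om$. The vector $B=T-\phi\gamma$ is tangent to $\pd\Om$. The vector $\mu=\gamma-\phi T$ points inward, since $\la\mu,\gamma\ra=1-\phi^2=h$. Differentiating $\la T,\gamma\ra=\phi$ along $B$ gives $D^2w(B,\mu)=O(\omega)$. We also have $w_\mu=\phi/\omega$ and $h\omega=(1+Nd)\omega-\la X,Dw\ra$. Therefore
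\[
0\ge e^{-Kw}(e^{Kw}h\omega)_\mu=K\phi(1-\phi^2)+N(1-\phi^2)\omega+D^2w(B,\mu)+O(\omega).
\]
The $O(\omega)$ terms do not involve $N$ or $K$. Fix $N$ so large that the right side is at least $\omega-K$. Then $\omega(x_0)\le K$.

Suppose $x_0\in\Om$ and $\omega(x_0)>K$. Let $\nabla$, $\Delta$ and $A$ be the gradient, Laplacian and shape operator of the graph, with respect to the downward normal. Put $\Theta=1/\omega$, so that $H=g\Theta$. Then
\[
|\nabla w|^2=1-\Theta^2,\quad \Delta w=H\Theta,\quad \nabla\Theta=-A\nabla w,\quad \nabla p=AX^\top+O(1),
\]
and $\la X,\nabla w\ra=\Theta p$. The Codazzi equation gives
\begin{align*}
\Delta\Theta&=-\la\nabla w,\nabla H\ra-(|A|^2+O(1))\Theta,\\
\Delta p&=\la X,\nabla H\ra-|A|^2p+O(1+|A|).
\end{align*}
Let $L=\Delta+g\la\nabla w,\nabla\,\cdot\,\ra$. Since $\nabla H=g'\Theta\nabla w+g\nabla\Theta$, we obtain $Lw=g$ and
\[
-\frac{L\Theta}\Theta=|A|^2+g'(1-\Theta^2)+O(1),\qquad Lh=(|A|^2-g'\Theta^2)p+O(1+|A|).
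\]
At $x_0$ we have $\nabla\Theta=\Theta(K\nabla w+\nabla h/h)$. Hence
\[
\la\nabla w,\nabla h\ra=\la X,\nabla\Theta\ra+O(1)=O(1+|A|/K).
\]
Put $m=1+p/h=(1+Nd)/h$, which lies in $[\frac12,(1-\phi_0)^{-1}]$. Maximality gives
\[
0\ge\frac{L(e^{Kw}h)}{e^{Kw}h}-\frac{L\Theta}\Theta\ge K^2(1-\Theta^2)+m|A|^2+g'(1-m\Theta^2)-C(K+|A|).
\]
Since $\Theta<1/K$, this is impossible for large $K$.
\end{proof}

For $0\le\tau\le1$, the function $\bar w_\tau=\tau\phi\,d/\sqrt{1-\tau^2\phi^2}$ satisfies the boundary condition with data $\tau\phi$. Fix $\Lambda_0\ge1$ with $|\bar w_\tau|\le\Lambda_0$ and $|Q\bar w_\tau|\le\Lambda_0$ for all $\tau$.

\begin{lem}\label{exist}
Let $g$ be smooth with $g'>0$, $g(a)\le-\Lambda_0$ and $g(b)\ge\Lambda_0$. Then $Qw=g(w)$ has a solution $w\in\A$, and $a-2\Lambda_0\le w\le b+2\Lambda_0$.
\end{lem}

\begin{proof}
We use the continuity method with boundary data $\tau\phi$. For $\tau=0$ the constant $g^{-1}(0)$ is a solution. The linearized oblique problem is invertible because $g'>0$.

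At a maximum of $w-\bar w_\tau$, Lemma \ref{touch} gives $g(w)\le\Lambda_0$, so $w\le b$ there. Thus $w\le b+2\Lambda_0$ everywhere. The lower bound is proved in the same way. Lemma \ref{grad} then bounds the gradient. The H\"older gradient estimate for conormal problems \cite[Chapter 10]{LU} and Schauder theory bound all higher derivatives.
\end{proof}

The next lemma produces walls.

\begin{lem}\label{split}
Let $w_j\in\A$ with $|Qw_j|\le\Lambda$, and put $H_j=H_{w_j}$. Let $0<|E|<|\Om|$. Suppose that $w_j\to+\infty$ in measure on $E$ and $w_j\to-\infty$ in measure on $\Om\setminus E$. Then $E$ is a wall, and every set $E'$ of finite perimeter satisfies
\begin{equation}\label{wallineq}
J(E')-J(E)\ge\limsup_{j\to\infty}\int(\chi_E-\chi_{E'})H_j .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi$ denote the inner unit normal on the reduced boundary of a set. By \eqref{cal0},
\[
e_j(E'):=J(E')+\int_{E'}H_j=\int_{\Om\cap\pd^*E'}\big(1-\la T_{w_j},\xi\ra\big)\ge0 .
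\]
The functions $v_j=\min\{w_j^+,1\}$ converge to $\chi_E$ in $L^1$. By Lemma \ref{calib},
\[
F_0(v_j)+\int v_jH_j\le|\{0<w_j<1\}|\to0.
\]
Since $|H_j|\le\Lambda$, Lemma \ref{basic} shows that $E$ has finite perimeter and that $e_j(E)\to0$. This proves \eqref{wallineq}. In particular $J(E)\le J(E')+\Lambda|E\triangle E'|$.

It remains to prove stationarity. Let $E_\tau$, $|\tau|\le1$, be the image of $E$ under the flow of a smooth field $Y$ tangent to $\pd\Om$. The function $J(E_\tau)$ is smooth in $\tau$, and
\[
\frac{d}{d\tau}\int_{E_\tau}H_j=-\int_{\Om\cap\pd^*E_\tau}H_j\la Y,\xi\ra .
\]
This derivative is bounded independently of $j$, so $e_j(E_\tau)\le e_j(E)+C|\tau|$. Furthermore
\[
H_j^2\le\Lambda^2(1-|T_{w_j}|^2)\le2\Lambda^2\big(1-\la T_{w_j},\xi\ra\big),
\]
so the same derivative is at most $C\sqrt{e_j(E_\tau)}$ in absolute value. Hence
\[
J(E_\tau)-J(E)\ge-e_j(E)-C|\tau|\sqrt{e_j(E)+C|\tau|}.
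\]
Letting $j\to\infty$ gives $J(E_\tau)-J(E)\ge-C|\tau|^{3/2}$. So the first variation vanishes.
\end{proof}

\section{Convergence of the flows}\label{S4}

In this section $\int_{\pd\Om}\phi\le0$. As in \cite{AW,Zhou}, for $0<\ve\le1$ we consider a solution $u_\ve\in\A$ of $Qu_\ve=\ve u_\ve$. It exists by Lemma \ref{exist}, which also gives $|\ve u_\ve|\le3\Lambda_0$.

If $\osc u_\ve$ is bounded along a sequence $\ve\to0$, then Lemma \ref{grad} and the higher estimates are uniform along that sequence. A subsequence of $u_\ve-\max u_\ve$ then converges smoothly to a solution of \eqref{trans}. The main point is to understand the other case.

\begin{pro}\label{alt}
Suppose $\osc u_\ve\to\infty$ as $\ve\to0$. Then condition \textup{(a)} fails. Moreover there is a wall $E$ with
\begin{equation}\label{two}
J(E)\le0,\qquad J(E)\le J(\Om)+c_*|\Om\setminus E|,
\end{equation}
and $J(E)<J(E')$ whenever $E'\subset E$ and $0<|E'|<|E|$.
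\end{pro}

\begin{proof}
Choose $\ve_j\to0$ such that $\lambda_j=\ve_j\max u_{\ve_j}$ converges to some $\lambda$. Since $\int H_{u_\ve}=-\int_{\pd\Om}\phi\ge0$, we have $\lambda_j\ge0$. Put $w_j=u_{\ve_j}-\max u_{\ve_j}\le0$. Then
\[
Qw_j=\lambda_j+\ve_jw_j\le\lambda_j .
\]
By \eqref{cal}, $F_{\lambda_j}\ge0$ on $BV_+$. So $c_*\le\lambda$.

The equality case of \eqref{cal} gives $F_1(e^{w_j})\le C$. By Lemma \ref{basic}(i),
\begin{equation}\label{expbv}
\int e^{w_j}\omega_j\le C .
\end{equation}
So $e^{w_j}$ is bounded in $BV$. After passing to a subsequence, $w_j$ converges almost everywhere to a function $V$ with values in $[-\infty,0]$. Let $E=\{V>-\infty\}$. Since $\osc w_j\to\infty$, Lemma \ref{dens} gives $\delta\le|E|\le|\Om|-\delta$.

If $a_j\to\infty$ slowly enough, then $w_j+a_j$ satisfies the hypotheses of Lemma \ref{split}. Thus $E$ is a wall. On $E$ we have $Qw_j\to\lambda$ almost everywhere and boundedly, and on all of $\Om$ we have $H_j\le\lambda_j$. Therefore \eqref{wallineq} yields
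\begin{gather}
J(E')-J(E)\ge\lambda\limsup_j\int_{E\setminus E'}\frac1{\omega_j}\qquad\text{for }E'\subset E,\label{inner}\\
J(\Om)-J(E)\ge-\lambda|\Om\setminus E|.\label{outer}
\end{gather}
Taking $E'=\emptyset$ in \eqref{inner} gives $J(E)\le0$.

\emph{Case $\lambda>0$.} Let $v=e^{\lambda V}$, so that $\{v>0\}=E$. By Lemmas \ref{basic}(ii) and \ref{calib},
\[
F_\lambda(v)\le\liminf_j\int e^{\lambda w_j}\,\frac{\lambda-\lambda_j-\ve_jw_j}{\omega_j}=0 .
\]
Here we used that $ze^{\lambda z}$ is bounded for $z\le0$. It follows that $F_c(v)<0$ for $0\le c<\lambda$. Hence $c_*=\lambda$, and $v$ violates (a). Now \eqref{outer} completes \eqref{two}. By \eqref{expbv} and the Cauchy--Schwarz inequality,
\[
\Big(\int_{E\setminus E'}e^{w_j/2}\Big)^2\le C\int_{E\setminus E'}\frac1{\omega_j}.
\]
So the right side of \eqref{inner} is positive when $|E\setminus E'|>0$.

\emph{Case $\lambda=0$.} Then $c_*=0$, so $F_0\ge0$ and $J\geq0$. Hence $J(E)=0$, and $\chi_E$ violates (a). Every set $G$ with $J(G)=0$ satisfies $P(G)\le C|G|$, by Lemma \ref{basic}(i). By the Sobolev inequality, $|G|$ is either zero or bounded below by a fixed positive number. By compactness and lower semicontinuity, there is such a set of least positive measure. We replace $E$ by this set. It minimizes $J$, so it is a wall, and it has all the stated properties.
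\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If (b) fails, then $\osc u_\ve\to\infty$ by the remark before Proposition \ref{alt}. So the proposition proves that (a) implies (b), and it proves the last assertion of the theorem. By (K2), (b) implies (d). Clearly (d) implies (c).

\emph{\textup{(b)} implies \textup{(a)}.} Since $c\int\omega^{-1}=-\int_{\pd\Om}\phi$, we have $c\ge0$. By Lemma \ref{calib}, $F_c\ge0$, with equality only on multiples of $e^{cw}$. Also $F_{c'}(e^{cw})<0$ for $0\le c'<c$. Hence $c=c_*$ and (a) holds.

\emph{\textup{(c)} implies \textup{(b)}.} By comparison, $\max(u(\cdot,t)-u_0)$ is subadditive in $t$ and $\min(u(\cdot,t)-u_0)$ is superadditive. Their difference is bounded. By Fekete's lemma there is a number $c$ such that $ct$ lies between them for all $t$. Hence $|u-ct|\le C_1$.

Fix $\ve,\eta>0$ and $t_1>\sqrt{2C_1/\eta}$. Let $(x_0,t_0)$ maximize
\[
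u(x,t)-ct-u_\ve(x)-\eta(t-t_1)^2\qquad\text{on }\bar\Om\times[0,\infty).
\]
Comparing with the point $(x_0,t_1)$ gives $\eta(t_0-t_1)^2\le2C_1$, so $t_0>0$. By Lemma \ref{touch},
\[
\ve u_\ve(x_0)\ge u_t(x_0,t_0)=c+2\eta(t_0-t_1)\ge c-2\sqrt{2C_1\eta}.
\]
Comparing with the points $(x,t_0)$ gives $\min u_\ve\ge u_\ve(x_0)-2C_1$. Letting $\eta\to0$, we obtain $\min u_\ve\ge c/\ve-2C_1$. In the same way $\max u_\ve\le c/\ve+2C_1$. So $\osc u_\ve\le4C_1$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $\int_{\pd\Om}\phi\le0$. Suppose that (d) fails, and take $E$ from Proposition \ref{alt}. Combine the two inequalities in \eqref{two} with \eqref{trace}, applied to $\chi_E$ and to $\chi_{\Om\setminus E}$. This gives
\[
(1-\phi_0)P(E)\le(C_\Om+c_*)\min\{|E|,|\Om\setminus E|\}\le C\,P(E)^{n/(n-1)}.
\]
The last step uses the relative isoperimetric inequality and the bound for $c_*$ in Lemma \ref{basic}(i). Thus $C$ depends only on $\Om$ and $\phi_0$. Since $P(E)>0$, we get $P(E)\ge p_0(\Om,\phi_0)>0$. On the other hand, $J(E)\le0$ gives $P(E)\le\int_{\pd\Om}|\phi|$. So $\ve_0=p_0/2$ has the required property.
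\end{proof}

\section{The asymptotic speed}\label{S5}

We now drop the normalization of $\phi$. Fix $s>0$. By Lemma \ref{basic}, the functional $F_s(v)+\frac12\int v^2$ is coercive, lower semicontinuous and strictly convex on $BV_+\cap L^2$. So its minimizer $v=v_s^+$ exists and is unique. Put $Z=\{v=0\}$.

\begin{lem}\label{var}
Let $w\in\A$, $\rho=(Qw-s)/\omega$ and $f=ae^{sw}$ with $a>0$. Then
\begin{equation}\label{vi}
\int(f-v)^+(\rho-f)\le0\le\int(v-f)^+(\rho-f).
\end{equation}
Moreover
\begin{equation}\label{zero}
\int_Ze^{sw}\,\frac{Qw-s}{\omega}\le0 .
\end{equation}
\end{lem}

\begin{proof}
Lemmas \ref{basic}(iii) and \ref{calib} give
\begin{align*}
F_s(v\vee f)-F_s(v)&=F_s(f)-F_s(v\wedge f)\le-\int(f-v)^+\rho,\\
F_s(v\wedge f)-F_s(v)&=F_s(f)-F_s(v\vee f)\le\int(v-f)^+\rho .
\end{align*}
Since $v$ is the minimizer, the first left side is at least $-\frac12\int(f^2-v^2)^+\ge-\int(f-v)^+f$. The second left side is at least $\frac12\int(v^2-f^2)^+\ge\int(v-f)^+f$. This proves \eqref{vi}. To get \eqref{zero}, divide the first inequality in \eqref{vi} by $a$ and let $a\to0$.
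\end{proof}

The next two lemmas turn these inequalities into pointwise bounds for a solution $u$ of \eqref{flow}.

\begin{lem}\label{lower}
Almost everywhere on $\{v>0\}$ we have $\liminf_{t\to\infty}u/t\ge s$.
\end{lem}

\begin{proof}
Apply Lemma \ref{var} with $w=u(\cdot,t)$ and $f=ae^{s(u-st)}$. Then $f_t=sf\omega\rho$. Choose $a$ so large that $f>\rho$ at $t=0$. The second inequality in \eqref{vi} forces $v\le f(\cdot,0)$. Put
\[
I(t)=\int\frac{((v-f)^+)^2}{f\omega}.
\]
On any bounded time interval, $\pd_t\log(f\omega)$ is bounded. So \eqref{vi} gives
\[
I'\le-2s\int(v-f)^+\rho+CI\le CI .
\]
Since $I(0)=0$, we have $I\equiv0$. Thus $u\ge st+s^{-1}\log(v/a)$ for all $t$.
\end{proof}

\begin{lem}\label{upper}
Almost everywhere on $Z$ we have $\limsup_{t\to\infty}u/t\le s$.
\end{lem}

\begin{proof}
Let $|u_t|\le\Lambda$ with $\Lambda\geq1$, and fix $s'>s$. For an integer $j\ge1$ choose a smooth $g$ with $g'>0$, $|g|\le\Lambda_0+s'+1$ and
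\[
g(-1)=-\Lambda_0,\quad g(0)=\tfrac12(s+s'),\quad g(\Lambda j)=s',\quad g(\Lambda j+1)\ge\Lambda_0 .
\]
Let $w\in\A$ be the solution of $Qw=g(w)$ from Lemma \ref{exist}. All constants below are independent of $j$.

We have $-C\le w\le Cj$. Lemmas \ref{calib} and \ref{basic}(i), applied to $w+C$, give $\int\omega\le Cj$. On $\{w\ge0\}$ we have $Qw-s\ge(s'-s)/2$. On $\{w<0\}$ the integrand in \eqref{zero} is bounded. Hence \eqref{zero} gives $\int_Ze^{sw}/\omega\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sqrt}
\int_Ze^{sw/2}\le C\sqrt j .
\end{equation}

Choose $C_2>\max u_0$ such that $\min w+C_2>\max u_0$. We claim that $u<w+s't+C_2$ for $0\le t\le j$. This holds at $t=0$. At a first point of equality $(x_0,t_0)$ we would have $w(x_0)<u(x_0,t_0)-\max u_0\le\Lambda j$. Then Lemma \ref{touch} would give
\[
s'\le u_t=Qu\le Qw=g(w)<s'
\]
at that point, which is absurd. This proves the claim.

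Together with \eqref{sqrt}, the claim shows that for every $\eta>0$
\[
\sum_{j\ge1}\int_Z\exp\Big(\frac s2\big(u(\cdot,j)-(s'+\eta)j\big)\Big)<\infty .
\]
So $\limsup_j u(x,j)/j\le s'+\eta$ for almost every $x\in Z$. The bound on $u_t$ extends this to all times. Finally let $\eta\to0$ and $s'\to s$ along sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Apply Lemmas \ref{lower} and \ref{upper} for all rational $s>0$. They show that, almost everywhere, $(u/t)^+$ converges to $\sup\{s\in\mathbb Q_{>0}:v^+_s>0\}$. The same argument for $-u$ treats the negative part. So $u/t\to S$ almost everywhere. The convergence is bounded, so it also holds in $L^1$.

By Lemma \ref{dens}, $u(\cdot,t)$ is within $1$ of its maximum on a set of measure at least $\delta$, and likewise for its minimum. This gives the limits of $\max u/t$ and $\min u/t$.

If $s\ge c_*$, then $F_s\geq0$ and $v_s^+=0$. If $0<s<c_*$, then $F_s$ is negative at some element of $BV_+$, which we may truncate to make it bounded. A small multiple of this function shows that $v_s^+\ne0$. Hence $\max\{\operatorname{ess\,sup}S,0\}=c_*$.

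Finally let $s\in\R$ and $E=\{S>s\}$, with $0<|E|<|\Om|$. Put $\eta_j=\|u(\cdot,j)/j-S\|_{L^1}^{1/2}+j^{-1/2}$. Outside a set whose measure tends to zero, $|u(\cdot,j)/j-S|\le\eta_j/2$. Therefore $w_j=u(\cdot,j)-(s+\eta_j)j$ satisfies the hypotheses of Lemma \ref{split}, and $E$ is a wall.
\end{proof}

\section{Translating surfaces}\label{S6}

In this section $n=2$, and $K_M$ is the Gauss curvature. We use the following regularity theorem. Suppose that $J(E)\le J(E')+\Lambda|E\triangle E'|$ for all $E'$. Then, after $E$ is changed on a null set, the closure of $\Om\cap\pd E$ is a compact $C^1$ curve. It meets $\pd\Om$ exactly at its endpoints, and there its unit normal $\xi$ pointing into $E$ satisfies $\la\xi,\gamma\ra=\phi$. Interior regularity is due to Tamanini \cite{Tam}. Boundary regularity follows from De Philippis and Maggi \cite[Theorem 1.10]{DM} in local coordinates. Their singular set is $\mathcal H^{n-2}$-null, hence empty for $n=2$.

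\begin{proof}[Proof of Theorem \ref{T3}]
The hypothesis does not depend on the sign of $\phi$, so assume $\int_{\pd\Om}\phi\le0$. Suppose that (d) fails, and take the wall $E$ of Theorem \ref{T1}. Let $\Gamma$ be a component of the closure of $\Om\cap\pd E$. It is a geodesic, because $E$ is stationary.

Consider a foliation $\Gamma_r$, $r\geq0$, of a one-sided neighborhood of $\Gamma=\Gamma_0$ in $\bar E$. Let $\xi$ be its unit normal, and let $R$ be the region between $\Gamma_0$ and $\Gamma_r$. For small $r>0$, the strict inequality in Theorem \ref{T1} and the divergence theorem give
\begin{equation}\label{fol}
0<J(E\setminus R)-J(E)=\int_R\dv\xi+\int_{\pd R\cap\pd\Om}\big(\la\xi,\gamma\ra-\phi\big).
\end{equation}
If $\Gamma$ is closed, use its parallel curves. Then $K_M\ge0$ gives $\dv\xi\le0$, which contradicts \eqref{fol}.

So $\Gamma$ is an arc. Write $\phi=-\cos\theta$ with $0<\theta<\pi$. The hypothesis says that $k\ge|\theta'|$. Near each endpoint of $\Gamma$, orient $\pd\Om$ by the unit tangent $\tau$ pointing to the side of $E$. Along these two boundary arcs write
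\[
\xi=-\cos\psi\,\gamma+\sin\psi\,\tau,\qquad e=\sin\psi\,\gamma+\cos\psi\,\tau .
\]
Then $e$ is the inward unit tangent of the leaf, and $\psi=\theta$ at the endpoints of $\Gamma$. From $D_\tau\tau=k\gamma$ and $D_\tau\gamma=-k\tau$ we get
\begin{equation}\label{rot}
D_\tau\xi=(\psi'+k)e .
\end{equation}

First use the parallel curves of $\Gamma$, extended slightly beyond its endpoints. Then $D\xi=0$ on $\Gamma$, so $\psi'=-k$ at the endpoints. Also $\dv\xi=-rK_M+O(r^2)$. Hence the right side of \eqref{fol} equals
\[
-\frac{r^2}2\Big(\int_\Gamma K_M+\sum_{\pd\Gamma}\frac{k+\theta'}{\sin\theta}\Big)+O(r^3).
\]
It follows that $K_M=0$ on $\Gamma$ and $k+\theta'=0$ at both endpoints.

Now take the geodesics that leave the first boundary arc with $\psi=\theta$. Let $y$ be the normal component of their Jacobi field along $\Gamma$. Then $y(0)=\sin\theta$ and $y''=0$, while \eqref{rot} gives $y'(0)=-(\theta'+k)=0$. So $y>0$, and these geodesics foliate a one-sided neighborhood of $\Gamma$. For this foliation $\dv\xi=0$. The Gauss--Bonnet formula for the quadrilateral $R$ reads
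\[
\int_RK_M+\int_{\pd R\cap\pd\Om}(k+\theta')+(\psi-\theta)(x_r)=0,
\]
where $x_r$ is the endpoint of $\Gamma_r$ on the second boundary arc. So $\psi\le\theta$ on that arc, which means that $\la\xi,\gamma\ra\le\phi$ there. On the first arc $\la\xi,\gamma\ra=\phi$. This contradicts \eqref{fol}.
\end{proof}

\section{A counterexample}\label{S7}

This section proves Theorem \ref{T5}. By symmetry we may take $\phi=-\beta$, where $\beta=\sin\alpha$ and $0<\alpha<\pi/2$. In terms of the outer normal $\nu=-\gamma$, the boundary condition is $\la T_u,\nu\ra=\beta$. We write $\x=(x,y,z)\in\R\times\R^{n-2}\times\R$, and $\bar B$ is the closed unit ball.

The domain will be a smoothing of the intersection of $\bar B$ with a wedge whose half-angle is slightly less than $\alpha$. We choose three small parameters $\ve,\eta,\delta$, in this order.

\subsection*{Step 1: the wedge and the saddle}
Fix $\beta<z_0<z_2<z_1<1$ and put $a=(z_1-z_0)\tan\alpha$. For small $\ve>0$ set $\alpha'=\alpha-\ve a/2$ and
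\[
p_0=|x|\cos\alpha'+(z-z_1)\sin\alpha',\qquad f=z-z_0+\ve\Big(\frac{x^2}2-|y|^2\Big).
\]
Let $\xi=Df/|Df|$. On $\bar B$ we have $\xi=(\ve x,-2\ve y,1)+O(\ve^2)$ in $C^1$. Since $n\ge3$,
\begin{equation}\label{saddle}
\dv\xi=(5-2n)\ve+O(\ve^2)<0 .
\end{equation}
On $\bar B\cap\{f=0\}$ we have $z=z_0+O(\ve)$, and so $\la\xi,\x\ra=z_0+O(\ve)$. If in addition $p_0=0$, then $|x|=a+O(\ve)$ and
\[
\la\xi,Dp_0\ra=\ve a\cos\alpha+\sin\alpha'+O(\ve^2)=\beta+\tfrac12\ve a\cos\alpha+O(\ve^2).
\]
We can therefore fix $\ve$, and then by compactness $\kappa>0$, so that \eqref{saddle} and the following hold.
\begin{itemize}
\item[(p1)] On $\bar B\cap\{f\le0\}$ we have $z\le z_2$.
\item[(p2)] On $\bar B\cap\{f=0\}$ we have $\la\xi,\x\ra\ge\beta+\kappa$.
\item[(p3)] On $\bar B\cap\{f=0\}\cap\{|p_0|\le\kappa\}$ we have $|x|\ge\kappa$ and $\la\xi,Dp_0\ra\ge\beta+\kappa$.
\end{itemize}

\subsection*{Step 2: the domains}
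Let $\sigma$ be a smooth even convex function with $\sigma(r)=|r|$ for $|r|\ge1$. Put $\sigma_\delta(r)=\delta\sigma(r/\delta)$ for $\delta>0$, and $\sigma_0(r)=|r|$. The function
\[
m(r_1,r_2)=\tfrac12\big(r_1+r_2+\sigma_\eta(r_1-r_2)\big)
\]
is smooth, convex and nondecreasing in each variable. It lies between $\max(r_1,r_2)$ and $\max(r_1,r_2)+\eta$, and it equals $\max(r_1,r_2)$ when $|r_1-r_2|\ge\eta$. For $0\le\delta\le\eta$ define
\begin{gather*}
p_\delta=\sigma_\delta(x)\cos\alpha'+(z-z_1)\sin\alpha',\qquad q=\tfrac12(|\x|^2-1),\\
\rho_\delta=m(p_\delta,q)+\eta|\x|^2,\qquad \Om_\delta=\{\rho_\delta<0\}.
\end{gather*}
Then $\bar\Om_\delta\subset\bar B\cap\{p_0\le0\}$, and $0\in\Om_\delta$ for small $\eta$. For $\delta>0$ the function $\rho_\delta$ is smooth and uniformly convex, and so is the domain $\Om_\delta$. We claim that for small $\eta$ the following three properties hold.

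\emph{\textup{(i)} On $\pd\Om_\delta\cap\{f=0\}$ we have $\la\xi,\nu\ra\ge\beta+\kappa$ for $0<\delta\le\eta$.}
At such a point $D\rho_\delta=\lambda Dp_\delta+(1-\lambda+2\eta)\x$ with $0\le\lambda\le1$. If $\lambda>0$, then $p_\delta>q-\eta$. Hence $0=\rho_\delta\le p_\delta+3\eta$, and so $-4\eta\le p_0\le0$. For $4\eta\le\kappa$, property (p3) applies, and it also shows that $Dp_\delta=Dp_0$. With (p2) we get, for any value of $\lambda$,
\[
\la\xi,D\rho_\delta\ra\ge(\beta+\kappa)(1+2\eta),\qquad |D\rho_\delta|\le1+2\eta .
\]

\emph{\textup{(ii)} The sets $\bar\Om_\delta\cap\{f\le0\}$ and $\pd\Om_\delta\cap\{f\le0\}$, and the normal $\nu$ on the latter, do not depend on $\delta\in(0,\eta]$.}
Consider a point of $\bar B\cap\{f\le0\}$. If $|x|\ge\eta$, then $\rho_\delta$ and $D\rho_\delta$ do not depend on $\delta$. If $|x|<\eta$, then (p1) gives $p_\delta<-4\eta$ once $\eta$ is small. In that case either $q\ge-3\eta$, and $\rho_\delta=q+\eta|\x|^2$ nearby for every $\delta$; or $q<-3\eta$, and $\rho_\delta<0$ for every $\delta$.

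\emph{\textup{(iii)} At some boundary point $\x_0$, the tangent cone of $\Om_0$ is the wedge $W=\{|x|<-z\tan\alpha''\}$, with $0<\alpha''<\alpha$.}
Take $\x_0=(0,0,z_*)$, where $z_*$ is the root near $z_1$ of $(z-z_1)\sin\alpha'+\eta z^2=0$. Near $\x_0$ we have $\rho_0=p_0+\eta|\x|^2$. So $\tan\alpha''=(\sin\alpha'+2\eta z_*)/\cos\alpha'$, which is less than $\tan\alpha$ for small $\eta$.

We fix $\eta$ with these properties.

\subsection*{Step 3: the speed below the saddle is bounded independently of $\delta$}
Let $U=\bar\Om_\delta\cap\{f<0\}$. It contains a neighborhood of the origin, and by (ii) it does not depend on $\delta$. The function $b_0=-\log(-f)$ has
\[
T_{b_0}=\frac{Df}{\sqrt{f^2+|Df|^2}} .
\]
This field extends smoothly across $\{f=0\}$, where it agrees with $\xi$ to first order. By \eqref{saddle} and (i), there is $r_0>0$ with the following property. In the part of $U$ where $f\ge-2r_0$, we have $Qb_0<0$, and $\la T_{b_0},\nu\ra>\beta$ at boundary points.

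Let $\zeta\ge0$ be smooth, with $\zeta(r)=0$ for $r\ge-r_0$ and $\zeta(r)=1$ for $r\le-2r_0$. Put $b=b_0+N\zeta(f)\rho_\eta$. On $U\cap\pd\Om_\delta$ we have $Db=Db_0+N\zeta(f)|D\rho_\eta|\nu$. The quantity $\la T_b,\nu\ra$ increases with the normal derivative of $b$, and tends to $1$ as that derivative tends to infinity. So for large $N$,
\[
\la T_b,\nu\ra>\beta\ \text{ on }U\cap\pd\Om_\delta,\qquad Qb\le C_0\ \text{ in }U .
\]
The constant $C_0\ge0$ does not depend on $\delta$.

Let $u$ solve \eqref{flow} on $\Om_\delta$, and let $t_1>0$. Since $b\to+\infty$ as $f\to0$, the function $u-b-(C_0+1)t$ attains its maximum on $U\times[0,t_1]$. At an interior maximum with $t>0$ we would have $C_0+1\le u_t=Qu\le Qb\le C_0$. At a maximum on $\pd\Om_\delta$, the tangential derivatives would agree and $u_\nu\ge b_\nu$, so that $\beta=\la T_u,\nu\ra\ge\la T_b,\nu\ra>\beta$. Both are impossible, so the maximum is attained at $t=0$. Hence
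\begin{equation}\label{slow}
S\le C_0+1\quad\text{almost everywhere on }U .
\end{equation}

\subsection*{Step 4: the top speed is large for small $\delta$}
Let $\chi\geq0$ be a smooth compactly supported function of $y$. Let $v\ge0$ be a compactly supported Lipschitz function on $\R^n$ that equals $(1+z)^+\chi(y)$ on $\bar W$. Then
\[
\int_W|Dv|\le\tan\alpha''\int_{\R^{n-2}}(\chi+|D\chi|),\qquad
\int_{\pd W}v=\frac1{\cos\alpha''}\int_{\R^{n-2}}\chi .
\]
Since $\sin\alpha''<\beta$, a sufficiently wide cutoff $\chi$ gives $\int_W|Dv|-\beta\int_{\pd W}v<0$.

Put $s=C_0+2$ and $v_r(\x)=v((\x-\x_0)/r)$. Recall that if convex sets converge locally to a convex set with interior points, then their volume measures and boundary measures converge weakly. By (iii), the sets $(\Om_0-\x_0)/r$ converge to $W$ as $r\to0$. Hence, with $F_s$ computed on $\Om_0$,
\[
r^{1-n}F_s(v_r)\longrightarrow\int_W|Dv|-\beta\int_{\pd W}v<0 .
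\]
Fix $r$ with $F_s(v_r)<0$ on $\Om_0$. As $\delta\to0$, the convex sets $\Om_\delta$ converge to $\Om_0$. So $F_s(v_r)<0$ on $\Om_\delta$ for some $\delta>0$. On this domain $c_*\ge C_0+2$.

\begin{proof}[Proof of Theorem \ref{T5}]
Take $\Om=\Om_\delta$ from Step 4. By Theorem \ref{T4} and \eqref{slow},
\[
\operatorname{ess\,sup}S=c_*\ge C_0+2,\qquad \operatorname{ess\,inf}S\le C_0+1 .
\]
So $S$ is not constant, and every solution satisfies $\lim_{t\to\infty}t^{-1}\osc u(\cdot,t)\ge1$. In particular there is no translating solution. Since $\Om$ is convex and has diameter at most $2$, we conclude that $\liminf_{t\to\infty}t^{-1}\max|Du(\cdot,t)|\ge\frac12$.
\end{proof}

\end{document}
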